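# Disformal Gravity Theories: Universality and Instability of the Jordan Frame Big Rip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dust coupled disformally to quintessence is known to drive homogeneous universes towards a phantom state with $w=-3$ when the potential and the disformal factor are exponentials. We analyse this state for general functions and without any symmetry. For a wide class of runaway models, every expanding flat universe ends in a big rip with $w=-3$ if the slow-roll speed of the field asymptotically exceeds the disformal speed limit, and none does if it falls short. The rip survives small analytic perturbations of the full field equations, and it is a curvature singularity met by every observer. Smooth perturbations behave differently. In the exponential models the fifth force amplifies a mode of wavenumber $k$ by $\exp\{[\tfrac18\sqrt{2\lambda(2\beta-\lambda)}+o(1)](\ln k)^{3/2}\}$, which is faster than any power of $k$. We deduce that the phantom attractor is nonlinearly unstable in the $C^\infty$ topology.

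## I. Introduction

A light scalar field is one of the simplest candidates for dark energy. If it couples to matter, the metric in which matter moves may involve its gradient [1]:

$$\tilde g_{\mu\nu}=g_{\mu\nu}+\frac{B^2(\phi)}{\Lambda^2}\,\partial_\mu\phi\,\partial_\nu\phi .\tag{1}$$

Here $g$ is the Einstein frame metric and $\tilde g$ is the Jordan frame metric. In cosmology the latter is Lorentzian only while $|\dot\phi|<\Lambda/B$, a speed limit like that of DBI inflation [2].

Sakstein [3] found that exponential models, $V\propto e^{-\lambda\phi}$ and $B=e^{\beta\phi}$, can approach this limit. Using approximate Friedmann–Robertson–Walker (FRW) solutions, Sakstein and Verner [4] showed that for $\beta>\lambda/2$ the Jordan frame universe then becomes phantom, with $w\to-3$. They argued that phantom behaviour occurs in general models, but expected the value $-3$ to be model dependent. They also left open whether non-removable Jordan frame singularities exist away from FRW symmetry.

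Later phase space studies added fluids and more general couplings [5–7], but remained homogeneous. Perturbations were studied at linear order in [8, 9], where the effective Newton constant on small scales was found to become large. We know of no nonlinear result on the stability of the phantom state. The Einstein frame expansion is accelerated, so the theorems for scalar fields [10] and for dust with a cosmological constant [11] would suggest stability in Sobolev spaces. We will see that this expectation fails.

The purpose of this paper is to address these questions rigorously. Section II defines the class of models. Section III finds the threshold for the rip and shows that $w=-3$ is universal within the class (Theorem 1). Section IV casts the full field equations as an infinite-dimensional dynamical system. Section V contains the main results:

- the rip is nonlinearly stable against analytic perturbations (Theorem 2);
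- short wavelengths are amplified faster than any power of the wavenumber in a subclass that contains all the $w=-3$ models of [4] (Theorem 3);
- in that subclass the rip is nonlinearly unstable against smooth perturbations (Theorem 4).

We conclude in Section VI. The function spaces used for Theorem 2 adapt those of Duchon and Robert [12]. The passage from linear to nonlinear instability follows the strategy of [13, 14].

## II. The Einstein Frame

We consider the action

$$S=M_{\rm pl}^2\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\nabla\phi)^2-V(\phi)\right]+S_{\rm m}[\tilde g].$$

Matter is dust, with Jordan frame density $\tilde\rho$ and velocity $\tilde u^\mu$, and we absorb $8\pi G$ into $\tilde\rho$. Set $d\chi=B\,d\phi/\Lambda$ and $f=\Lambda^2/B^2$, so that $\tilde g=g+d\chi^2$. The dust is conserved and follows geodesics of $\tilde g$. It enters Einstein's equations through $T^{\mu\nu}=\sqrt{\tilde g/g}\,\tilde\rho\,\tilde u^\mu\tilde u^\nu$. The scalar obeys

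$$\nabla_\mu\left(f\nabla^\mu\chi-T^{\mu\nu}\nabla_\nu\chi\right)=\tfrac12f_\chi(\nabla\chi)^2+V_\chi .\tag{2}$$

We define the following functions of $\phi$:

$$\lambda=-\frac{V_\phi}V,\qquad \beta=\frac{B_\phi}B,\qquad \mathcal H=\sqrt{V/3},\qquad s=\frac{\Lambda}{B\mathcal H},\qquad \epsilon=\frac s\lambda .$$

Thus $s$ is the speed limit in Hubble units. The function $\epsilon$ is the ratio of the speed limit to the slow-roll speed $\lambda\mathcal H$.

**Assumption A.** $V$ and $B$ are smooth and positive on $(\phi_-,\infty)$, where $\phi_-\ge-\infty$. We have $V_\phi<0$, and $V\to\infty$ as $\phi\to\phi_-$. As $\phi\to\infty$,

$$\lambda s\to0,\qquad \beta s\to0,\qquad s\lambda_\phi/\lambda\to0,\qquad \epsilon\to\epsilon_\infty<\infty .\tag{3}$$

**Assumption B.** $s^2\beta_\phi$ is bounded at large $\phi$.

We assume A throughout, and B only in Sections V B and V C. The following models satisfy both.

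- The exponential models with $\beta>\lambda/2>0$ have $\epsilon_\infty=0$.
- The models $V=V_0+V_1e^{-\lambda_0\phi}$, $B=e^{\beta\phi}$ with $\beta>\lambda_0>0$ and $V_0,V_1>0$ have $\epsilon_\infty=0$.
- The power laws $V=V_0\phi^{-j}$, $B=\phi^l$ with $j>0$ have $\epsilon_\infty=0$ if $l>1+j/2$. If $l=1+j/2$, they have $\epsilon_\infty=\sqrt3\Lambda/(j\sqrt{V_0})$.

## III. The Jordan Frame

In this section we classify the flat FRW solutions. Let $H$ be the Einstein frame Hubble rate, and let a prime denote $d/dN$ with $N=\ln a$. Write

$$d\chi/dt_{\rm E}=\tanh\eta,\qquad \gamma=\cosh\eta .$$

The Jordan frame quantities are then

$$dt_{\rm J}=dt_{\rm E}/\gamma,\qquad H_{\rm J}=\gamma H,\qquad w=-1-\tfrac23H_{\rm J}'/H_{\rm J}.$$

The Einstein frame dust density is $\rho=\rho_0\gamma/a^3$, with $\rho_0>0$. The field equations are

$$3H^2=\rho+\tfrac12f\tanh^2\eta+V,\qquad 2HH'=-\rho-f\tanh^2\eta,\tag{4}$$

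$$P'+3P=\frac{\tfrac12f_\chi\tanh^2\eta-V_\chi}{H},\qquad P\equiv(f+\rho)\tanh\eta .\tag{5}$$

Put $\rho_*=\lambda s\mathcal H^2$ and $r=\rho/\rho_*$. Then $f=\epsilon\rho_*$, $V_\chi=-3\rho_*\mathcal H$ and $f_\chi=-2\beta s\mathcal Hf$, so (5) becomes

$$(r+\epsilon\gamma^{-2})\,\eta'=3\frac{\mathcal H}H-3\epsilon\tanh\eta+\epsilon\beta s\frac{\mathcal H}H\tanh^2\eta .\tag{6}$$

**Theorem 1.** *Every expanding flat FRW solution exists for all later $N$, and $\phi\to\infty$.*

*(i) If $\epsilon_\infty<1$, then $r\to1-\epsilon_\infty$, $\eta'\to3$ and $w\to-3$. The scale factor diverges at a finite Jordan time $t_*$, and $H_{\rm J}(t_*-t_{\rm J})\to1/3$.*

*(ii) If $\epsilon_\infty>1$, then $\tanh\eta\to1/\epsilon_\infty$, $w\to-1$ and $t_{\rm J}\to\infty$.*

*Proof.* By (4), $H$ decreases, $|\phi'|\le\sqrt6$, and both $V$ and $\rho$ are at most $3H^2$. On bounded intervals of $N$, therefore, $\phi$ stays in a compact subset of $(\phi_-,\infty)$, $\eta$ is bounded, and $H\ge\mathcal H$ stays away from zero. The solution is thus global.

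Equation (6) gives $\eta'>0$ at $\eta=0$, so $\phi$ is eventually monotonic. Suppose it had a finite limit. Then $\tanh\eta$ and $P$ would be bounded and integrable in $N$. Integrating (5) would make $-V_\chi/H$ integrable, although it tends to a positive constant. Hence $\phi\to\infty$, and eventually $\eta>0$.

We now have $0<\phi'\le s$. By (3), the logarithmic derivatives of $V$, $f$ and $\rho_*$ with respect to $N$ tend to zero. The quantity $\Omega=3H^2/V-1\ge0$ satisfies

$$\Omega'\le-3\Omega+\lambda s(1+\Omega),$$

so $\Omega\to0$. It follows that $H/\mathcal H\to1$ and $H'/H\to0$. Therefore

$$(r+\epsilon\gamma^{-2})\eta'=3(1-\epsilon_\infty\tanh\eta)+o(1),\qquad \frac{r'}r=\eta'\tanh\eta-3+o(1).\tag{7}$$

Let $\epsilon_\infty<1$. The right-hand side of the first equation eventually lies between a constant $c_0>0$ and $4$. Then $r'\le4-2r$, so $r$ is bounded. Hence $\eta'$ has a positive lower bound and $\gamma\to\infty$. At late times $r<c_0/10$ implies $\eta'>5$ and so $r'>0$, which gives $\liminf r>0$.

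Equations (7) now reduce to $r'=3(1-\epsilon_\infty-r)+o(1)$. Thus $r\to1-\epsilon_\infty$, $\eta'\to3$ and $H_{\rm J}'/H_{\rm J}\to3$. The remaining claims follow from $t_*-t_{\rm J}=\int_N^\infty dN/H_{\rm J}$.

Let $\epsilon_\infty>1$. At late times $\eta'<0$ whenever $\tanh\eta$ is close to $1$, so $\eta$ is bounded and $r=\rho_0\gamma/(a^3\rho_*)\to0$. The coefficient of $\eta'$ in (7) then lies between positive constants. This forces $\tanh\eta\to1/\epsilon_\infty$ and $\eta'\to0$. Hence $w\to-1$, and $t_{\rm J}\to\infty$ because $H_{\rm J}$ is bounded. ∎

The value $-3$ is also extremal. For any $V\ge0$ and any $B$, we have $H_{\rm J}=\rho Ha^3/\rho_0\le3H^3a^3/\rho_0$ with $H$ decreasing. No such model can therefore have a limiting $w$ below $-3$.

From now on we fix a solution of type (i), which we call the background, and a time $N_1$ after which $\eta>0$. We will use the following consequences of the proof and of (5):

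$$\gamma=a^{3+o(1)},\qquad H,\,f,\,\rho=a^{o(1)},\qquad \frac P{\rho_*}\to1,\qquad \frac{P'}P\to0,\qquad \frac P{H^2}\to0 .\tag{8}$$

## IV. Formulation as a Dynamical System

### A. The Field Equations

We now drop all symmetry and work on the torus $(\mathbb R/2\pi\mathbb Z)^3$. Taking $\chi$ as the time coordinate, with zero shift, gives

$$g=-n^2d\chi^2+h_{ij}dx^idx^j,\qquad \tilde g=-\nu^2d\chi^2+h_{ij}dx^idx^j,\qquad n^2=1+\nu^2 .$$

In this gauge $V$ and $f$ depend on time alone. Let $K^i{}_j$ be the Einstein frame extrinsic curvature and $E=n^2T^{\chi\chi}$ the dust energy density. Define

$$p_i=\tilde u_i,\qquad W=\sqrt{1+p_ip^i},\qquad v^i=\frac{\nu p^i}W,\qquad P=\frac{f+E}n,\qquad S^i{}_j=\frac{Ev^iv_j}{n^2}.$$

The evolution equations, derived in Appendix A, are

$$\partial_\chi h_{ij}=n\,(h_{il}K^l{}_j+h_{jl}K^l{}_i),\tag{9}$$

$$\partial_\chi K^i{}_j=D^iD_jn-n\left[R^i{}_j+KK^i{}_j-S^i{}_j-\left(V+\tfrac12(E-S)\right)\delta^i_j\right],\tag{10}$$

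$$\partial_\chi p_i=-\partial_i(\nu W)-v^j(\partial_jp_i-\partial_ip_j),\tag{11}$$

$$\partial_\chi P=-nKP-D_i\!\left(\frac{Ev^i}n\right)+\frac{f_\chi}{2n}-nV_\chi,\tag{12}$$

$$\left(E+\frac{f\nu^2}{n^2}\right)\partial_\chi\ln\nu=nfK+\frac{f_\chi}2+n^2V_\chi-E\left(2v^i\partial_i\ln\nu+\frac{nK^{ij}p_ip_j}{W^2}\right).\tag{13}$$

Here $D_i$ and $R^i{}_j$ belong to $h$. We call initial data *admissible* if $K_{ij}$ is symmetric and the constraints hold:

$$R+K^2-K^i{}_jK^j{}_i=\frac{2n\mathcal MW}\nu+\frac f{n^2}+2V,\qquad D_iK-D_jK^j{}_i=\mathcal Mp_i ,\tag{14}$$

where $\mathcal M=\tilde\rho W=\nu E/(nW)$. These conditions are preserved by the evolution (Appendix A).

Near the background, $h_{ij}$, $K_{ij}$ and $\mathcal M$ can be chosen freely. The second constraint gives $p_i$. The first then gives $\nu$ by the analytic implicit function theorem, since its right-hand side has a negative $\nu$-derivative. Modulo spatial diffeomorphisms this leaves ten free functions, the full number for gravity, a scalar and dust.

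### B. Construction of the Phase Space

Regard the background quantities as functions of $\chi$. They include $\bar n=\coth\eta$, $\bar\nu=1/\sinh\eta$ and $\bar P$, the function in (5). We use the background $N$ as time, so that $\partial_\chi=\bar nH\partial_N$, and write

$$h_{ij}=a^2(\delta_{ij}+b_{ij}),\qquad \nu=\bar\nu e^{-\psi},\qquad K^i{}_j=H(\delta^i_j+\kappa^i{}_j),\qquad P=\bar P(1+\varpi).$$

Let $\kappa=\kappa^i{}_i$, and group the variables as

$$q=(b_{ij},\psi,p_i),\qquad y=(\kappa^i{}_j,\varpi),\qquad u=(q,y).$$

Equations (9)–(13) take the form

$$q'=F_1(N,q,y)+a^{-1}F_2(N,u,\partial q),\qquad y'=F_3(N,y)+a^{-1}F_4(N,u,\partial u,\partial^2q).\tag{15}$$

The terms $F_1$ and $F_3$ are, explicitly,

$$\begin{aligned}
b_{ij}'&\simeq(\delta_{il}+b_{il})\kappa^l{}_j+(\delta_{jl}+b_{jl})\kappa^l{}_i,\qquad p_i'\simeq0,\\
\psi'&\simeq-\frac{f\kappa+\bar n\eta'(f+\rho)\varpi}{\rho+f\gamma^{-2}+(f+\rho)\varpi},\\
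\kappa^i{}_j{}'&\simeq-\left(3+\kappa+\frac{H'}H\right)(\delta^i_j+\kappa^i{}_j)+\frac{2V+\rho+(f+\rho)\varpi}{2H^2}\,\delta^i_j,\\
\varpi'&\simeq-\left(3+\frac{\bar P'}{\bar P}\right)\varpi-\kappa(1+\varpi).
\end{aligned}$$

Every omitted term carries one of the following factors:

- $\bar\nu^2$, from $n-\bar n$;
- $a^{-2}$, from $p_ip^i$;
- $(aH)^{-2}$, from $R^i{}_j$ and $D^iD_jn$;
- $\bar\nu/H$, from the gradient terms in (11)–(13).

By (8), each of these is $O(a^{-1})$. The remaining coefficients, such as $V/H^2$, $f/\rho$, $V_\chi/(H\rho)$ and $f_\chi/(H\rho)$, are bounded.

Consequently the $F_i$ are continuous in $N$, and are holomorphic and bounded on a fixed complex polydisc in their other arguments, uniformly for $N\ge N_1$. They vanish at the origin, and $F_1(N,q,0)=0$. Finally, $\partial_yF_3(N,0)$ converges to the linear map

$$(\kappa^i{}_j,\varpi)\mapsto(-3\kappa^i{}_j-\kappa\delta^i_j,\,-3\varpi-\kappa),\tag{16}$$

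whose eigenvalues are $-3$ and $-6$.

## V. Late-Time Solutions

### A. Analytic Perturbations

We measure analytic data by $|u|_\tau=\sum_{k\in\mathbb Z^3}e^{\tau|k|}|\hat u_k|$, where $\hat u_k$ are the Fourier coefficients.

**Theorem 2.** *Let $\epsilon_\infty<1$. There is a constant $L$ with the following property. For every $N_0\ge N_1$ and every $\tau>Le^{-N_0/2}$, all admissible data with $|u(N_0)|_\tau$ sufficiently small generate a smooth solution for all $N\ge N_0$. This solution stays close to the background, and in every $C^m$ norm*

$$q\to q_\infty(\mathbf x),\qquad q',\ y,\ y'=O(a^{-1/2}).\tag{17}$$

*Let $\tilde H$ be one third of the Jordan frame expansion of the slices. Uniformly in space,*

$$w\equiv-1-\frac{2\,\partial_\chi\tilde H}{3\nu\tilde H^2}\to-3,\qquad \tilde R\sim\frac{10\,e^{2\psi_\infty(\mathbf x)}}{3(t_*-t_{\rm J})^2}.\tag{18}$$

*Every future-inextendible timelike curve of $\tilde g$ has finite length, and the Ricci scalar $\tilde R$ diverges along it.*

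*Proof.* Put $Y=e^{N/2}y$. Then (15) becomes

$$q'=e^{-N/2}G_1(N,q,\partial q,Y),\qquad Y'=M(N)Y+e^{-N/2}G_2(N,q,\partial q,\partial^2q,Y,\partial Y),\tag{19}$$

where $M=\frac12+\partial_yF_3(N,0)$. The $G_i$ vanish at the origin and are uniformly bounded and holomorphic on a fixed polydisc. For $G_1$ this uses $F_1(N,q,0)=0$. For $G_2$ it uses the fact that the rest of $F_3$ is at least quadratic. By (16), the propagator of $Y'=MY$ obeys $\|\mathsf S(N,\sigma)\|\le C_0$ for $N\ge\sigma\ge N_1$, with $C_0\ge1$.

Let $\langle k\rangle=1+|k|$ and $\tau(N)=\tau_\infty+Le^{-N/2}$, with $\tau_\infty>0$ chosen so that $\tau(N_0)<\tau$. Let $\mathcal A^m$ be the space of functions whose Fourier coefficients are continuous in $N$ and satisfy

$$\|z\|_m=\sum_k\langle k\rangle^m\sup_{N\ge N_0}e^{\tau(N)\langle k\rangle}|\hat z_k(N)|<\infty .$$

The weight $\langle k\rangle$ is both subadditive and submultiplicative, so $\|z_1z_2\|_m\le\|z_1\|_m\|z_2\|_m$ for $m\ge0$. Also $\|\partial z\|_m\le\|z\|_{m+1}$, and bounded continuous functions of $N$ act as bounded multipliers.

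We can therefore sum the Taylor series of the $G_i$. On a fixed small ball of $(q,Y)\in\mathcal A^2\times\mathcal A^1$, the map $(G_1,G_2)$ is Lipschitz into $\mathcal A^1\times\mathcal A^0$. The radius of the ball and the Lipschitz constant $C_1$ do not depend on $L$, $\tau_\infty$ or $N_0$.

Time integration recovers the lost derivative, because

$$\int_{N_0}^Ne^{-\sigma/2}e^{-\tau(\sigma)\langle k\rangle}d\sigma\le\frac2{L\langle k\rangle}\,e^{-\tau(N)\langle k\rangle}.$$

The integral form of (19) is thus a map of the ball with Lipschitz constant at most $2C_0C_1/L$. We take $L=4C_0C_1$. The data contribute a term of norm at most $C|u(N_0)|_\tau$. For small data the map is a contraction of the ball into itself, and its fixed point is the solution. Since $\tau_\infty>0$, all spatial derivatives of $q$ and $Y$ are bounded. Equations (19) then give smoothness in time and (17).

In terms of the background time $t_{\rm J}$, the Jordan frame metric is

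$$\tilde g=-e^{-2\psi}dt_{\rm J}^2+a^2(\delta_{ij}+b_{ij})dx^idx^j .$$

Hence all timelike curves have length at most $C(t_*-t_{\rm J}(N_0))$. The slices are compact, so $N\to\infty$ along the future-inextendible ones.

We have $\nu^{-1}\partial_\chi=H_{\rm J}e^\psi\partial_N$ and $\tilde K^i{}_j=H_{\rm J}e^\psi(n/\bar n)(\delta^i_j+\kappa^i{}_j)$. Equation (17) and Theorem 1 give $\tilde H\sim H_{\rm J}e^{\psi_\infty}$ and $\partial_N\ln\tilde H\to3$, so $w\to-3$. In the identity

$$\tilde R=\tilde K^2+\tilde K^i{}_j\tilde K^j{}_i+2\nu^{-1}\partial_\chi\tilde K+R-2\nu^{-1}D^2\nu ,$$

the last two terms are $O(a^{-2})$. The others are asymptotic to $(9+3+18)\tilde H^2$, which proves (18). ∎

The singularity is therefore neither a coordinate effect nor an artifact of symmetry. The proof did not require $V$ or $B$ to be analytic.

### B. Amplification of Short Wavelengths

We next ask whether analyticity can be dispensed with. Taking the trace of (10) and using (14) gives the Raychaudhuri equation

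$$\partial_\chi K=D^2n-n\left[K^i{}_jK^j{}_i+\tfrac12(E+S)+f/n^2-V\right].\tag{20}$$

For a Fourier mode of wavenumber $k$, define

$$\theta=\frac{\partial_ip_i}{a^2H_{\rm J}},\qquad \ell=\frac k{aH_{\rm J}},\qquad c^2=\frac f{\rho+f\gamma^{-2}},\qquad \xi=\bar n\eta'(1+c^2\tanh^2\eta).$$

To first order $\delta n/\bar n=-\gamma^{-2}\psi$. Linearising (13), (20), (11) and (12) gives a closed system for $U=(\psi,\kappa,\theta,\varpi)$:

$$\begin{aligned}
\psi'&=-c^2\kappa-\xi\varpi+O(\gamma^{-2})\psi,\\
\kappa'&=\ell^2\psi-\left(2+\frac{H'}H\right)\kappa-\frac{f+\rho}{2H^2}\varpi+O(\gamma^{-2})\psi,\\
\theta'&=-\ell^2\psi-\left(2+\frac{H'}H+\frac{\gamma'}\gamma\right)\theta,\\
\varpi'&=-\kappa-\frac\rho{f+\rho}\theta-\left(3+\frac{\bar P'}{\bar P}\right)\varpi+O(\gamma^{-2})\psi .
\end{aligned}\tag{21}$$

The $O(\gamma^{-2})$ coefficients do not depend on $k$. For $k\ne0$ the initial value of $U$ is arbitrary, because the linearised constraints only fix the shear and the curvature of the slice.

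Fix a sufficiently late $N_0$. Let $\mathcal T(k)$ be the supremum over $N\ge N_0$ of the norm of the propagator $U(N_0)\mapsto U(N)$, and put

$$\Gamma=\frac\xi c,\qquad I(N)=\int_{N_0}^N\Gamma\,d\sigma .$$

**Theorem 3.** *Let $\epsilon_\infty<1$ and assume B. As $k\to\infty$, there are times $N_k^\pm=(\frac14+o(1))\ln k$ such that*

$$I(N_k^-)-C\ln k\le\ln\mathcal T(k)\le I(N_k^+)+C\ln k .\tag{22}$$

*If $\epsilon_\infty>0$, then $\mathcal T$ is bounded by a power of $k$. If $\epsilon_\infty=0$, then $\Gamma\sim3/\sqrt\epsilon$ and $\mathcal T$ grows faster than every power of $k$. For the exponential models,*

$$\ln\mathcal T(k)\sim\tfrac18\sqrt{2\lambda(2\beta-\lambda)}\;(\ln k)^{3/2}.\tag{23}$$

*Proof.* Theorem 1 gives

$$c^2\sim\frac{\epsilon}{1-\epsilon_\infty},\qquad \xi\to\frac3{1-\epsilon_\infty},\qquad \frac{\ell'}\ell\to-4 .$$

By (8), $c$ and $\Gamma$ are $a^{o(1)}$. Assumption B bounds $(\beta s)'$, so differentiating (6) shows that $\eta''$ is bounded. The logarithmic derivatives of $c$ and $\Gamma$ are therefore bounded.

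Introduce $\omega=c\ell$ and

$$X_1=\Gamma\varpi,\qquad X_2=-\kappa-\theta,\qquad X_3=-c\kappa-\Gamma\varpi,\qquad X_4=\ell\psi .$$

Then $\kappa=-(X_1+X_3)/c$ and $\theta=-X_2+(X_1+X_3)/c$. We also have $f/(f+\rho)=O(c^2)$ and $\xi-\gamma'/\gamma=O(c^2+\gamma^{-2})$, while $\gamma^{-2}/c$ is bounded. As long as $\ell\ge1$, system (21) becomes

$$X_1'\doteq\Gamma X_2,\qquad X_2'\doteq\Gamma(X_1+X_3),\qquad X_3'\doteq-\Gamma X_2-\omega X_4,\qquad X_4'\doteq\omega X_3 .\tag{24}$$

Here $\doteq$ means equality up to terms bounded by $C|X|$, with $C$ independent of $k$ and $N_0$.

*Upper bound.* The antisymmetric terms in (24) cancel in $X\cdot X'$, leaving

$$|X|'\le(\Gamma+C)|X| .\tag{25}$$

We use this until the time $N_k^+$ at which $\ell=1$. By (8), $N_k^+=(\frac14+o(1))\ln k$. On this interval $|X|$ and $|U|$ are comparable up to powers of $k$.

After $N_k^+$, consider the block $(\kappa,\theta,\varpi)$ of (21). Its matrix tends to a triangular one with eigenvalues $-2$, $-5$ and $-3$, and its source is $O(\ell^2+\gamma^{-2})\psi$. Inserting its solution into the first equation gives

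$$|\psi(N)|\le C|U(N_k^+)|+C\int_{N_k^+}^N(\ell^2+\gamma^{-2})|\psi|\,d\sigma .$$

The weight has a uniformly bounded integral. Grönwall's inequality therefore gives $|U|\le C|U(N_k^+)|$ at all later times, which proves the upper bound.

*Lower bound.* If $\epsilon_\infty>0$, then $\Gamma$ is bounded and the lower bound is trivial. Let $\epsilon_\infty=0$, so that $\Gamma\to\infty$ and $c\to0$. Let $N_k^-$ be the first time at which $\omega=\Gamma^2$. Again $N_k^-=(\frac14+o(1))\ln k$. Before this time $\ell\ge1$, and $z=\Gamma/\omega$ satisfies $\Gamma z\le1$ with $z'/z$ bounded. Set

$$Z_\pm=X_1\pm(X_2-zX_4),\qquad Z_4=X_4+zX_2 .$$

This change of variables is uniformly invertible, and it turns (24) into

$$Z_\pm'\doteq\pm\Gamma Z_\pm,\qquad X_3'\doteq-\omega Z_4,\qquad Z_4'\doteq\omega X_3 .$$

Consider $Q=Z_+^2-4(Z_-^2+X_3^2+Z_4^2)$. Wherever $Q\ge0$ we have $|X|\le C|Z_+|$. For $N_0$ late enough that $2\Gamma>C$, it follows that

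$$Q'\ge(2\Gamma-C)Z_+^2\ge(2\Gamma-C)Q .$$

Start with $Z_+=1$ and $Z_-=X_3=Z_4=0$. Then $Q$ stays positive, so $|Z_-|\le Z_+/2$ and $X_1\ge Z_+/4$. Hence

$$\varpi(N_k^-)\ge\frac{\sqrt Q}{4\Gamma}\ge k^{-C}e^{I(N_k^-)} .\tag{26}$$

This proves (22). Since $\Gamma\to\infty$, we also have $I(N_k^-)/\ln k\to\infty$.

For the exponential models $(1/s)'\to\beta-\lambda/2$, so $1/\epsilon\sim\lambda(2\beta-\lambda)N/2$. Therefore $I(N)\sim\sqrt{2\lambda(2\beta-\lambda)}\,N^{3/2}$, and (23) follows. ∎

In the growing mode $|\psi|\ll\varpi$, so $\varpi$ is asymptotically the Jordan frame density contrast on slices of constant $\phi$. The growth is a Jeans instability driven by the fifth force. Its rate agrees with the quasi-static estimate $G_{\rm eff}/G\sim(\lambda V/\rho)^2$ of [8].

By (25), the rate is bounded uniformly in $k$ at each time, so this is not a gradient instability. However, shorter wavelengths leave the sound horizon later, when the rate is higher. Their total gain therefore exceeds any power of $k$.

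### C. Smooth Perturbations

**Theorem 4.** *Let $\epsilon_\infty=0$, assume B, and take $N_0$ as in Theorem 3. There are an integer $m_0$, a number $\delta_0>0$ and a sequence of admissible analytic data with the following properties.*

*(i) The data converge to those of the background in every Sobolev space $H^m$.*

*(ii) None of them generates a smooth solution with $\|u(N)\|_{H^{m_0}}\le\delta_0$ for all $N\ge N_0$.*

*Proof.* Consider equations (9)–(13), equation (20), the momentum constraint and the symmetry condition on $K_{ij}$. Write each as its linearisation plus a remainder, and denote the remainders collectively by $\mathcal R$. Appendix B shows that, for a fixed integer $j$, any smooth solution of these linear equations with sources $\mathcal R$ obeys

$$e^{-I(N)}\|u(N)\|_{L^2}\le Ce^{CN}\left[\|u(N_0)\|_{H^j}+\int_{N_0}^Ne^{-I(\sigma)}\|\mathcal R(\sigma)\|_{H^j}\,d\sigma\right].\tag{27}$$

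As in Section IV B, $\mathcal R$ is a uniformly bounded holomorphic function of $(u,\partial u,\partial^2u)$, and it vanishes to second order. Suppose that $\|u\|_{H^{4j+16}}\le\delta_0$, with $\delta_0$ small. The algebra property of Sobolev spaces and interpolation then give

$$\|\mathcal R\|_{H^j}\le C\|u\|_{H^{j+4}}^2\le C\|u\|_{L^2}^{3/2}.\tag{28}$$

For a large integer $k$, let $u_1$ be the solution of the full linearised equations whose scalars $U$ are the growing mode (26) multiplied by $\cos kx^1$. Its initial data are completed as follows. We take $p_1\propto\sin kx^1$, a diagonal $\kappa^i{}_j$ with $\kappa^2{}_2=\kappa^3{}_3$, and $b_{ij}\propto\delta_{ij}$, with amplitudes fixed by $U$ and the linearised constraints.

Now perturb the free data $(h_{ij},K_{ij},\mathcal M)$ by $\alpha$ times their values in $u_1$, and solve (14) for $p_i$ and $\nu$. For $\alpha$ smaller than every power of $1/k$, this gives admissible analytic data with

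$$u(N_0)=\alpha u_1(N_0)+O(\alpha^2k^{C_m})\quad\text{in }H^m .$$

Suppose these data generate a solution that stays in the $\delta_0$-ball of $H^{m_0}$, where $m_0\ge4j+16$. Put

$$\mathcal G=e^{I(N_k^-)},\qquad \zeta(N)=\sup_{N_0\le\sigma\le N}e^{-I(\sigma)}\|u-\alpha u_1\|_{L^2}.$$

On $[N_0,N_k^-]$, every factor $e^{CN}$ is at most a power of $k$. Apply (27) to $u_1$ and to $u-\alpha u_1$, and use (26) and (28). We obtain a constant $d>0$, independent of $k$, $\alpha$ and $m_0$, such that

$$e^{-I}\|u_1\|_{L^2}\le k^d,\qquad \zeta\le k^d\left[\alpha^2+\mathcal G^{1/2}(\alpha k^d+\zeta)^{3/2}\right],$$

and such that the amplitude of $\varpi$ in $u_1(N_k^-)$ is at least $k^{-d}\mathcal G$.

Choose $\alpha=k^{-9d}/\mathcal G$. By Theorem 3 this decays faster than every power of $k$, which gives (i).

As long as $\zeta\le\alpha$, the inequality above yields $\zeta\le4\alpha k^{-2d}$. By continuity, this bound holds up to $N_k^-$. The coefficient of $\cos kx^1$ in the nonlinear $\varpi(N_k^-)$ is then at least

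$$\alpha\mathcal G\,(k^{-d}-Ck^{-2d})\ge\tfrac12k^{-10d}.$$

Fix $m_0>\max(10d,4j+16)$. Then $\|u(N_k^-)\|_{H^{m_0}}\to\infty$ as $k\to\infty$. This contradicts our supposition for all large $k$ and proves (ii). ∎

There is no conflict with Theorem 2. In the exponential models the destabilising data have amplitude $\exp[-O((\ln k)^{3/2})]$, whereas smallness in $|\cdot|_\tau$ requires an amplitude below $e^{-\tau k}$.

## VI. Discussion and Conclusions

We have followed the phantom state of disformal gravity beyond exponential models and beyond homogeneity. The outcome is controlled by $\epsilon_\infty$, the limiting ratio of the speed limit to the slow-roll speed.

| | FRW end state | Analytic perturbations | Linear amplification | Smooth perturbations |
|---|---|---|---|---|
| $\epsilon_\infty=0$ | big rip, $w\to-3$ | stable | faster than any power of $k$ | unstable |
| $0<\epsilon_\infty<1$ | big rip, $w\to-3$ | stable | at most a power of $k$ | not determined |
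| $\epsilon_\infty>1$ | no rip, $w\to-1$ | not studied | not studied | not studied |

These results revise the picture of [4] in three ways.

1. The value $w=-3$ is universal in the class considered. The potential keeps the Einstein frame dust density nearly constant, and this forces $\gamma=a^{3+o(1)}$.
2. A non-removable Jordan frame singularity forms from a set of data that is open in an analytic norm and has no symmetry.
3. Every exponential model with $\beta>\lambda/2>0$ lies in the first row of the table. Its phantom state attracts all expanding flat FRW solutions, but control of finitely many derivatives of the data cannot keep an inhomogeneous solution near it.

The third point contrasts with the stability theorems [10, 11]. A different small-scale instability of accelerating cosmologies, for fluids with large sound speed, has been investigated numerically in [15].

Some questions remain open. Theorem 4 shows that solutions either break down in our gauge or leave a neighbourhood of the background in a fixed Sobolev norm. It does not determine their fate, and they may still end in a rip. At linear order, (23) identifies the decay in $k$ that the data need, but we have proved nonlinear stability only for analytic data. We have not treated pressure, a conformal factor, or the marginal cases $\epsilon_\infty=1$ and $\beta=\lambda/2$. Finally, our statements concern the classical field equations, which can describe real matter only down to some smallest length scale.

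## Appendix A: The Field Equations

In the gauge of Section IV we have $\sqrt{-g}=n\sqrt h$, $\sqrt{-\tilde g}=\nu\sqrt h$ and $\tilde u^\mu=(W/\nu)(1,v^i)$. It follows that

$$T^{\mu\nu}=\frac E{n^2}(1,v^i)(1,v^j),\qquad E=\frac{n\mathcal MW}\nu .$$

Equations (9), (10) and (14) are the standard ADM equations for this source together with the scalar. Equation (11) is the geodesic equation generated by the Hamiltonian $\nu W$. Equation (2) reads

$$\partial_\chi\!\left(\sqrt h\,\frac{f+E}n\right)+\partial_i\!\left(\sqrt h\,\frac{Ev^i}n\right)=\sqrt h\left(\frac{f_\chi}{2n}-nV_\chi\right),\tag{A1}$$

which is (12).

Let $\mathcal D=\partial_\chi+v^i\partial_i$. Along a geodesic, the total derivative of the Hamiltonian equals its explicit time derivative. This gives

$$\mathcal D\ln\frac W\nu=-\partial_\chi\ln\nu-2v^i\partial_i\ln\nu-\frac{nK^{ij}p_ip_j}{W^2}.\tag{A2}$$

Substituting $E/n=\mathcal MW/\nu$ into (A1), and using $n\,\partial_\chi n=\nu\,\partial_\chi\nu$, we find

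$$\frac W{\nu\sqrt h}\left[\partial_\chi(\sqrt h\mathcal M)+\partial_i(\sqrt h\mathcal Mv^i)\right]+\frac En\mathcal D\ln\frac W\nu-\frac{f\nu^2}{n^3}\partial_\chi\ln\nu+fK+\frac{f_\chi}{2n}+nV_\chi=0 .$$

The bracket vanishes exactly when the dust is conserved. By (A2), this condition is equivalent to (13).

It remains to propagate admissibility. By (9) and (10), the antisymmetric part of $K_{ij}$ obeys a homogeneous linear ordinary differential equation, so it stays zero. The dust and scalar equations imply that the total stress tensor is conserved. Hence $\mathcal E_{\mu\nu}=G_{\mu\nu}-T^{\rm tot}_{\mu\nu}$ is divergence free.

Let $\mathcal C$ and $\mathcal C_i$ be the energy and momentum densities of $\mathcal E_{\mu\nu}$. Equation (10) states that $\mathcal E_{ij}=\mathcal Ch_{ij}$. Then $\nabla^\mu\mathcal E_{\mu\nu}=0$ is a homogeneous linear system with principal part

$$\partial_\chi\mathcal C+nD^i\mathcal C_i,\qquad \partial_\chi\mathcal C_i+nD_i\mathcal C .$$

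This system is symmetric hyperbolic [16], so the constraints remain satisfied. The same argument applies to the linearised equations.

## Appendix B: The Linear Estimate with Sources

Here we prove (27). Call a quantity *controlled* if its $L^2$ norm is at most $e^{I(N)}$ times the right-hand side of (27), for some $j$ and $C$. This bound increases with $N$. Time integrals of controlled quantities are therefore controlled. All the estimates below hold mode by mode, so spatial derivatives are controlled as well, at the price of increasing $j$.

We start with the scalars $U$, which obey (21) with sources built from $\mathcal R$ and $\partial\mathcal R$. When $\ell\ge1$ we use (25), together with

$$|X|\le C(\ell+\Gamma)|U|,\qquad |U|\le C|X|/c .$$

When $\ell\le1$, including the mode $k=0$, the coefficients of (21) are bounded. Since $\ell$ decreases, there is at most one transition between the two regimes. The propagator from $\sigma$ to $N$ therefore has norm at most

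$$C\langle k\rangle e^{CN}e^{I(N)-I(\sigma)} .$$

By Duhamel's formula, $U$ is controlled.

Up to sources, the linearised equations include

$$p_i'=\frac{\partial_i\psi}{H_{\rm J}},\qquad b_{ij}'=2\kappa^i{}_j-2\gamma^{-2}\psi\,\delta_{ij},\qquad \partial_j\kappa^j{}_i=\partial_i\kappa-\frac{\rho\,p_i}{H_{\rm J}},\qquad \kappa^i{}_j=\kappa^j{}_i .$$

These show in turn that $p_i$, $b_{ii}$ and $\partial_jb_{ij}$ are controlled. The linearised Ricci tensor is

$$2a^2\,\delta R^i{}_j=-\partial_l\partial_lb_{ij}-\partial_i\partial_jb_{ll}+\partial_i\partial_lb_{lj}+\partial_j\partial_lb_{li}.$$

Up to controlled terms and sources, the remaining equations are therefore

$$b_{ij}'=2\kappa^i{}_j,\qquad \kappa^i{}_j{}'=-\left(3+\frac{H'}H\right)\kappa^i{}_j-\frac{k^2}{2a^2H^2}\,b_{ij}.$$

For this pair, the energy $4|\kappa^i{}_j|^2+(1+k^2/a^2H^2)|b_{ij}|^2$ has a logarithmic derivative that is bounded above uniformly in $k$. A last use of Duhamel's formula controls $b_{ij}$ and $\kappa^i{}_j$, and (27) follows.
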